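# Real three-cuspidal quartics and the non-existence of Welschinger-type invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of real three-cuspidal quartics through four generic pairs of complex conjugate points equals 26 plus the number of real rational cubics through these points. This raises Shustin's lower bound from 2 to the sharp value 26. It also shows that the single exception in his non-invariance theorem is not an exception. We extend that theorem to arbitrary genus and to families that need not be smooth or of expected dimension. For most singularity types we also extend it to configurations without real points.

## 1. Results

### Setting

Consider the reduced variety of irreducible plane curves of degree $d\ge3$ with a prescribed nonempty list of topological singularity types. A *family* $V$ is the union of its irreducible components of a given dimension $n$, assumed nonempty. "Cusp" always means ordinary cusp $A_2$.

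For $n=r+2s$, let $\mathcal P_{r,s}$ be the space of ordered configurations of $r$ real points and $s$ pairs of non-real conjugate points of $\mathbb P^2$. "Generic" and "general" mean outside a proper algebraic subset.

A *weight* $w(C)$ is any function of the collection of real topological types of the singularities of a real curve $C$, with values in an abelian group, such that $2w(C)\neq0$ for all $C$. This includes Welschinger's sign and the multiplicative weights of [Sh]. Put
$$W(p)=\sum_{C\in V(\mathbb R),\ C\supset p}w(C).$$
We say that $V$ *has no invariant on* $\mathcal P_{r,s}$ if, for every weight, $W(p)$ depends on the generic configuration $p\in\mathcal P_{r,s}$.

For $p\in\mathcal P_{0,4}$, let $N(p)$ be the number of real three-cuspidal quartics through $p$, and let $R(p)$ be the number of real rational cubics through $p$.

### Previous results

Nodal rational curves have an invariant for all $(r,s)$, by Welschinger [W1]. His signed count is not invariant for:

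- rational curves with one cusp [W2];
- elliptic curves of degree at least 4 through real points [IKS, Theorem 3.1];
- elliptic quartics with one conjugate pair of constraints, even near the tropical limit [SS, Proposition 6.3].

For arbitrary singularities and weights, the best results I know are Shustin's [Sh]. He states that non-nodal rational curves have no multiplicative invariant in three cases:

- $T$-smooth families (in particular, smooth of expected dimension) with a singularity other than a node or cusp, provided $r>0$;
- nodal-cuspidal curves of degree at least 5;
- quartics, with one exception.

The exception [Sh, Theorem 2] asserts that $N(p)$ is constant, and deduces $N(p)\ge2$. Its value is left open.

### New results

**Theorem A.** *For every generic $p\in\mathcal P_{0,4}$,*
$$N(p)=26+R(p).$$
*The values of $N$ on generic configurations are exactly $26,28,\dots,38$.*

**Theorem B.** *A family $V$ has no invariant on $\mathcal P_{r,s}$ in each of the following cases.*

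1. *$V$ consists of rational curves with at least one cusp and otherwise only nodes, and $(r,s)$ is arbitrary.*
2. *$r,s\geq1$, the curves of $V$ are not nodal rational curves, and some smooth point of $V$ is a real curve with infinitely many real points.*
3. *$r=0$, and some smooth point of $V$ is a real curve with a singular point other than a node, a cusp, a real tacnode with real branches, or a real ordinary multiple point with all branches real.*

Parts 2 and 3 hold in every genus and need no $T$-smoothness. By part 2, for mixed configurations the nodal rational families are the only families with such a real member that have an invariant. I do not settle the case $s=0$ beyond part 1, or the case $r=0$ for the singularities excluded in part 3 (again beyond part 1).

**Relation to [Sh].** Theorem A contradicts the constancy of $N$ asserted there: the invariant is $N-R$. The proof in [Sh, §8] considers the degeneration to a cuspidal cubic together with its flex tangent. It uses a transversality statement that fails when all eight points lie on the cubic; see formula (1) below.

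Also, [Sh, §7, Step 3(ii)] treats curves with $l=\frac32d-3$ cusps by using an irreducible rational curve with $l-1$ cusps and an $A_4$ point. Plücker's formula gives such a curve $-1$ flexes, so it does not exist. Theorem B(1) covers this infinite series by a different argument.

## 2. Walls

Write $\Gamma=PGL_3(\mathbb C)$. Let $V^\circ$ be the smooth locus of $V$, and let $\overline V$ be its closure in the space of curves of degree $d$. Weights are locally constant on $V^\circ(\mathbb R)$. Tangent vectors to $V$ at $C$ are forms $G$ of degree $d$, modulo the equation of $C$. They vanish at the singular points of $C$.

Consider the proper map
$$\pi: I=\{(C,p)\in\overline V\times(\mathbb P^2)^n: p\subset C\}\longrightarrow(\mathbb P^2)^n .$$
Call $(C,p)$ *regular* if $C\in V^\circ$, all $p_i$ are smooth points of $C$, and no nonzero vector of $T_CV$ vanishes at all the $p_i$. At a regular pair, $\pi$ is a local isomorphism. Regular pairs therefore make a locally constant contribution to $W$.

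**Lemma 1.** *The family of rational curves with $l\ge 0$ cusps and otherwise nodes is smooth of dimension $n=3d-1-l$. Every pair $(C,p)$ with $C$ in this family and $p$ consisting of distinct smooth points is regular.*

*Proof.* A tangent vector $G$ meets $C$ with multiplicity at least 2 at each node and at least 3 at each cusp. If it also vanishes on $p$, the total is at least $(d-1)(d-2)+l+n=d^2+1$, so $G$ vanishes on $C$. Hence $\dim T_CV\le n$. Counting equations gives $\dim V\ge n$. ∎

**Lemma 2.** *Let $p$ be a general point of an irreducible hypersurface $H\subset(\mathbb P^2)^n$, and let $(C',p)\in I$ be non-regular. Then one of the following holds.*

- *(i) For all but at most one $i$, the point $p_i$ is smooth on $C'_{\rm red}$, and moving $p_i$ alone along $C'$ keeps $p$ in $H$.*
- *(ii) $C'\in V^\circ$, all $p_i$ are smooth on $C'$, and the image of $d\pi$ is $T_pH$.*

*Proof.* The non-regular locus is the union of three sets:

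- the part of $I$ over $\overline V\setminus V^\circ$;
- the part over $V^\circ$ where some $p_i$ is singular;
- the ramification locus in the rest.

Each has dimension at most $2n-1$. As $p$ is general in $H$, the pair $(C',p)$ is a general point of a $(2n-1)$-dimensional component dominating $H$. In the first two sets, this dimension forces $n$, respectively $n-1$, of the points to move freely on components of $C'$. This gives (i). In the third, generic smoothness gives (ii). ∎

### Two local models

Let $D_0$ be a real rational curve of degree $e\ge3$ with one cusp and otherwise nodes, and put $n=3e-1$. Take a conjugation-invariant set of distinct smooth points $q_1,\dots,q_n\in D_0$.

In the next lemma, a *constraint* $p=(p_i)$ is one of two things:

- points near the $q_i$, through which the curve must pass;
- lines near the tangents at the $q_i$, which the curve must touch.

In the second case we assume that each of these tangents has simple contact at $q_i$ and is otherwise transverse to $D_0$. The first case is Welschinger's cuspidal wall [W1].

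**Lemma 3.** *The real constraints satisfied by a cuspidal rational curve near $D_0$ form a smooth hypersurface. On one side of it, exactly two real rational curves near $D_0$ satisfy the constraint. The cusp becomes a hyperbolic node on one of them and an elliptic node on the other. On the other side there are none.*

*Proof.* Each condition is an equation $u_i(D,p_i)=0$ with nonzero derivative in $p_i$. Its derivative in $D$ is a nonzero multiple of $G\mapsto G(q_i)$.

Let $\nu_j(D)$ be the versal parameters of the nodes. Write the versal deformation of the cusp as $y^2=x^3+\alpha x+\beta$. The $e(e+3)/2$ functions $\nu_j,\beta,u_i$ are local coordinates on the space of curves. Indeed, a form $G$ killed by their differentials vanishes at all singular points and all $q_i$. It meets $D_0$ at least $(e-1)(e-2)+n=e^2+1$ times, so it vanishes on $D_0$.

On the locus $\nu_j=u_i=0$ we therefore have $\alpha=\alpha(p,\beta)$. Vary $p_1$ so as to change $u_1$, keeping $\beta=0$. The resulting nonzero tangent vector $G$ vanishes at the singular points and at $q_2,\dots,q_n$. This accounts for all $e^2$ intersections, so $G$ has order exactly 2 on the cuspidal branch. Thus $G\notin(y,x^2)$, and $d_p\alpha\ne0$.

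Nearby rational curves retain all the nodes and have $(\alpha,\beta)=(-3\tau^2,2\tau^3)$. The remaining equation is
$$3\tau^2(1+O(\tau))=-\alpha(p,0).$$
It has two small real roots of opposite signs if $\alpha(p,0)<0$, and none if $\alpha(p,0)>0$. The node of $y^2=(x-\tau)^2(x+2\tau)$ is hyperbolic for $\tau>0$ and elliptic for $\tau<0$. ∎

The proof also shows that the functions $\nu_j,\alpha,\beta$ are independent. So the nearby real rational curves with $\tau>0$ form a connected set, as do those with $\tau<0$.

Now place $D_0$ in the dual plane. For a triple $f$ of binary forms of degree $e$, let $\Delta_f(z)$ be the discriminant of the binary form $\langle z,f\rangle$. It has degree $2e-2$ in $z\in\mathbb P^2$. If $f$ is a birational immersion, then $\Delta_f=0$ is the curve dual to its image.

Let $f_0$ parametrize $D_0$, with the cusp at $t=0$. Then $\Delta_{f_0}=0$ is the reduced curve $K\cup L$. Here $K$ is the dual of $D_0$, of degree $2e-3$, and $L$ is the line dual to the cusp.

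**Lemma 4.**

*(a) Suppose the duals of a sequence of immersed rational curves of degree $e$ converge to a curve containing $K$. Then their parametrizations converge to $f_0$, up to reparametrization, and the limit is $K\cup L$.*

*(b) Let $p$ consist of distinct smooth points of $K\cup L$, with $p_1,p_2\in L$ and $p_3,\dots,p_n\in K$. For $p'$ near $p$ there is exactly one $f$ near $f_0$, up to reparametrization, with $\Delta_f$ vanishing on $p'$. The map $p'\mapsto f$ is a submersion.*

*Proof.* (a) Any subsequence has a further subsequence converging to a stable map of degree $e$. Since $K$ is a reduced component of the limit, its general tangent lines are limits of tangent lines. So the image of the stable map contains $D_0$. As $D_0$ has degree $e$, the stable map is $f_0$.

(b) Maps near $f_0$ modulo reparametrization form a manifold of dimension $n$. The form $\langle p_i,f_0\rangle$ has a single multiple root $t_i$, which is double. We have $t_1=t_2=0$, while $t_3,\dots,t_n$ are distinct and nonzero. The derivative of $\Delta_f(p_i)$ along $\dot f$ is a nonzero multiple of $\langle p_i,\dot f(t_i)\rangle$.

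Suppose all these derivatives vanish. The polynomial $\omega=\det(f_0,f_0',\dot f)$ has degree at most $3e-2=n-1$ and vanishes at $t_3,\dots,t_n$. It vanishes doubly at $0$, because $f_0'(0)$ and $\dot f(0)$ are both proportional to $f_0(0)$. Hence $\omega=0$.

So, as a vector field along the map, $\dot f=df_0(\xi)$ for a meromorphic vector field $\xi$ on $\mathbb P^1$ that is regular away from $0$. At $0$ the field $\dot f$ vanishes and $df_0$ has a simple zero, so $\xi$ is regular there too. Thus $\dot f$ is an infinitesimal reparametrization.

The implicit function theorem now gives $f(p')$. This map is a submersion because $d\Delta_{f_0}\neq0$ at every $p_i$. ∎

## 3. Proof of Theorem A

In this section $V$ is the family of three-cuspidal quartics. By Plücker's formulas, these are exactly the duals of nodal cubics. We use the notation above with $e=3$.

### 3.1. The closure of $V$

If $\Delta_f\equiv0$, then by Bertini's theorem the three cubics in $f$ have a common double root. So $f$ lies in the null cone of $SL_2$.

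By Hilbert's theorem, the ring of invariants is finite over any subalgebra generated by homogeneous invariants that cut out the null cone. The coefficients of $\Delta_f$ are such invariants, and the quotient map is surjective. Hence $f\mapsto\Delta_f$ has closed image, and $\overline V$ consists of the curves $\Delta_f=0$. There are four possibilities:

| $f$ | curve $\Delta_f=0$ | dimension |
|---|---|---|
| parametrizes a nodal cubic | member of $V$ | 8 |
| parametrizes a cuspidal cubic | cuspidal cubic $K$ and its flex tangent $L$ | 7 |
| independent, with a common root | smooth conic and a doubled tangent line | 6 |
| linearly dependent | four concurrent lines | $\le6$ |

### 3.2. The difference $N-R$ is constant

The manifold $\mathcal P_{0,4}$ is connected of real dimension 16. Remove the closure of the set of configurations with one of the following properties:

- two of the pairs lie on one line;
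- all the points lie on a real conic;
- all the points lie on two real cuspidal cubics;
- all the points lie on a real member of $\overline V$ or on a real singular cubic, and this curve either belongs to a stratum of dimension at most 6 or is singular at some $p_i$.

A conjugate pair on a fixed curve has two real parameters. So each of these semialgebraic sets has dimension at most 14, and the complement is connected.

It suffices to show that $N-R$ is constant on the generic configurations near each remaining $p$. By properness, we may treat separately each real singular cubic and each real member of $\overline V$ through $p$.

Nodal cubics and members of $V$ make constant contributions, by Lemma 1. A quartic $K\cup L$ with one pair on $L$ contributes 1, by Lemma 4.

Next take a smooth conic with a transverse line. Three pairs lie on the conic and one lies on the line. The hypersurface of singular cubics has here two smooth branches, one for each node $z$, with tangent space $\{G(z)=0\}$. A cubic through $p$ and $z$ contains the line, and then the conic. So the pencil through $p$ is transverse to both branches. The local contribution to $R$ is constantly 2 or constantly 0, according as the nodes are real or not.

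The remaining case is a real cuspidal cubic $K$ through all eight points. It affects $R$ through $K$, and $N$ through $K\cup L$. Apply Lemma 3 twice: to $K$ with point conditions, and to its dual with tangency conditions, using Lemma 4(a). Both applications give the same smooth hypersurface $H$, consisting of the configurations on cuspidal cubics near $K$. Each contribution is 2 on one side of $H$ and 0 on the other. We show that the sides agree.

Choose real coordinates in which $K$ is $y=x^3$, and write $p_j=(t_j,t_j^3)$. Put $P(t)=\prod_j(t-t_j)$. The $t_j$ form non-real conjugate pairs, so $P(0)>0$. For a conjugation-invariant displacement to $(t_j,t_j^3+v_j)$, put
$$\lambda(v)=\sum_{j=1}^8\frac{v_j}{P'(t_j)}\in\mathbb R .$$
The residue theorem gives
$$\lambda\big((t_j^k)_j\big)=0\quad(0\le k\le6),\qquad \lambda\big((t_j^7)_j\big)=1,\qquad \lambda\big((t_j^{-1})_j\big)=-\frac1{P(0)}.$$
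Projective vector fields displace $K$ vertically by $\dot y-3t^2\dot x$, and these displacements span the polynomials of degree at most 6. Hence the vertical displacements tangent to $H$ are exactly those with $\lambda=0$.

For small real $\tau\ne0$, the cubic $y=(x-\tau y)^2(x+2\tau y)$ is nodal. It passes through a displaced configuration with $v_j=-3\tau^2t_j^7+O(\tau^3)$. So the two cubics exist on the side $\lambda<0$.

The discriminant in $t$ of $t^3+3\varepsilon t+3x(t^2+2\varepsilon)-4y$ vanishes on the quartic
$$8(2y-3\varepsilon x)(y-x^3)=3\varepsilon^2x^2-4\varepsilon^3. \tag{1}$$
For $\varepsilon\ne0$ this quartic is three-cuspidal, because $t\mapsto(t^2+2\varepsilon,\,t^3+3\varepsilon t)$ is a nodal cubic. Its first-order variation in $\varepsilon$ vanishes on $K$, and it gives
$$v_j=\frac{3\varepsilon^2}{16\,t_j}+O(\varepsilon^3).$$
So the two quartics also exist on the side $\lambda<0$. This proves that $N-R$ is constant.

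### 3.3. The constant is 26

Let $Q$ be a smooth real conic without real points. No real curve of $\overline V$ contains $Q$: by the table, the residual tangent line would be real, and so would its point of contact.

Configurations of four conjugate pairs on $Q$ have real dimension 8, while the real curves of $\overline V\setminus V$ form a set of dimension at most 7. So we can choose $p\subset Q$, consisting of distinct points, that lies on no real curve of $\overline V\setminus V$. Every curve of $V$ through $p$ meets $Q$ transversely, so it is smooth at $p$. By Lemma 1, $N$ is constant near $p$.

Every cubic through $p$ is the union of $Q$ and a line, and has no real singular point. A real irreducible singular cubic has a real singular point. By compactness, $R=0$ near $p$.

It remains to compute $N(p)$. We reduce this to counting coverings.

Restriction to $Q$ identifies triples $f$ with forms of bidegree $(3,2)$ on $\mathbb P^1\times Q$. Suppose $\Delta_f|_Q$ has divisor $p$. Then
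$$X_f=\{(t,z)\in\mathbb P^1\times Q:\langle z,f(t)\rangle=0\}$$
is smooth, and it is connected because it is ample. It is a triple cover of $Q$, simply branched exactly over $p$.

Conversely, such a cover $X$ has genus 2. Its hyperelliptic map and its map to $Q$ have coprime degrees, so together they map $X$ birationally onto a curve of bidegree $(3,2)$. That curve has arithmetic genus 2, so the map is an embedding. The hyperelliptic map is unique up to $PGL_2$.

We obtain a conjugation-equivariant bijection between $GL_2$-orbits of such $f$ and isomorphism classes of such covers. A conjugation-invariant orbit gives a real curve of $\overline V$ through $p$, which lies in $V$ by the choice of $p$. Conversely, a curve of $V$ determines the orbit of $f$, since $f$ parametrizes its dual. Thus $N(p)$ is the number of conjugation-invariant classes of covers.

These covers have monodromy group $S_3$ and no nontrivial automorphisms. So on an invariant cover, conjugation lifts uniquely, and the lift is a fixed-point-free involution. Passing to quotients, $N(p)$ counts the three-sheeted covers of $Q/\mathrm{conj}\cong\mathbb{RP}^2$ that are simply branched at four given points and have connected pullback to $Q$.

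Covers with this branching are described, up to simultaneous conjugation, by tuples
$$a\in S_3,\qquad \sigma_1,\dots,\sigma_4\ \text{transpositions},\qquad \sigma_1\sigma_2\sigma_3\sigma_4=a^2 .$$
Any choice of $a,\sigma_1,\sigma_2,\sigma_3$ determines an odd permutation $\sigma_4$, which is a transposition. This gives $6\cdot27=162$ tuples.

The monodromy group of the pullback is generated by the $\sigma_i$ and the $a\sigma_ia^{-1}$. It is intransitive exactly when all $\sigma_i$ equal one transposition $\sigma$ and $a\in\{1,\sigma\}$. This excludes 6 tuples, and $S_3$ acts freely on the rest. Therefore
$$N(p)=\frac{162-6}{6}=26 .$$

### 3.4. The range of values

There are 12 complex rational cubics through eight general points, so $R$ is even and at most 12. We have seen that $R=0$ occurs. By §3.2, any two generic configurations can be joined by a path along which $R$ changes by at most 2 at a time. It remains to realize $R=12$.

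Put $u=x+iy$, $v=x-iy$ and $F=u(uv+1)+\frac32v^2$. Consider the real pencil spanned by $\operatorname{Re}F$ and $\operatorname{Im}F$. Its nine base points are the origin, the two circular points, and the six points given by
$$uv=\kappa,\qquad \kappa^2-\tfrac14\kappa+1=0,\qquad u^3=-\tfrac23\kappa(\kappa+1).$$
Only the origin is real. The other eight points determine the pencil, as any eight of the nine points of a transverse intersection of two cubics do.

On the real plane write $u=\rho e^{i\phi}$ and $m=\rho+1/\rho$. Then $\arg F=\phi+\arg(m+\frac32e^{-3i\phi})$. Its critical points satisfy
$$(1-\rho^{-2})\sin3\phi=0,\qquad m^2-\tfrac32m\cos3\phi-\tfrac92=0 .$$
There are six solutions with $\rho=1$, $\cos3\phi=-\frac16$, and six with $m=3$, $\cos3\phi=1$. All twelve are simple solutions, so they persist when the eight points are perturbed. For a generic perturbation they are the nodes of 12 distinct real rational cubics. ∎

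## 4. Proof of Theorem B(1)

Let the curves of $V$ have $l\geq1$ cusps and $k$ nodes, so that $n=3d-1-l$. Plücker's formula gives $2l\le3d-6$.

We use the following classical existence statement. For $m\ge2$ and $0\le 2j\le3m-6$, there is a real rational curve of degree $m$ with $j$ cusps, otherwise only nodes, and infinitely many real points. One dualizes a general real rational curve with at most one cusp and deforms the superfluous cusps into nodes; see [Sh, §3.3 and §7, Step 1].

Order configurations so that $\{p_1,p_2\}$ is conjugation-invariant. We first compute local contributions near certain curves $K\cup L$, and then show that no other curve interferes.

### 4.1. The case $2l<3d-6$

Take a real rational nodal-cuspidal curve $K$ of degree $d-1$ with $l-1$ cusps. Let $L$ be its tangent at a general real point $z$. Then $K\cup L$ has $l-1$ cusps, $k$ nodes and a tacnode at $z$. Choose a general $p\in\mathcal P_{r,s}$ with $p_1,p_2\in L$ and the other points on $K$.

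Write the versal deformation of the tacnode as $y^2=x^4+ax^2+bx+c$. Consider the versal parameters of the nodes and cusps, the functions $b,c$, and the $n$ point conditions. We claim that these $d(d+3)/2$ functions are local coordinates on the space of curves.

A form $G$ killed by their differentials lies in $(y,x^2)$ at $z$. It meets $L$ at least $(d-3)+2+2=d+1$ times. It meets $K$ at least
$$(d-2)(d-3)+(l-1)+(d-3)+2+(n-2)=d(d-1)+1$$
times. So it vanishes on $K\cup L$, which proves the claim.

Thus $a=a(p,b,c)$ on the curves through $p$ that retain the nodes and cusps. Moving $L$ off $z$, together with $p_1$ and $p_2$, changes $a$ to first order but not $b$ or $c$. Hence $d_pa\ne0$.

A tacnode can produce at most one cusp, and then no other singular point. So a nearby curve lies in $V$ exactly when it retains all nodes and cusps and the tacnode becomes a cusp. Such a curve is irreducible, since the new cusp joins the two components. The condition at $z$ reads $(a,b,c)=(-6\tau^2,-8\tau^3,-3\tau^4)$ with $\tau\neq0$, and we obtain
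$$6\tau^2(1+O(\tau))=-a(p,0,0).$$
Two real curves with the same real singularity types exist on one side of this wall, and none on the other. The local contribution to $W$ jumps by $2w\neq0$.

### 4.2. The case $2l=3d-6$

Here $d=2e-2$ with $e\ge3$, and $n=3e-1$. The duals of the curves of $V$ are immersed rational curves of degree $e$. By dimension, they contain a dense open subset of the irreducible variety of rational curves of degree $e$.

Take a general real $D_0$ as in §2. All nearby rational curves with $\tau\ne0$ then have duals in $V$. The real ones have a constant weight $w_+$ for $\tau>0$ and a constant weight $w_-$ for $\tau<0$. We use two configurations on the same curve $K\cup L$.

- Put all $n$ points on $K$. By Lemmas 3 and 4(a), the local contribution takes the values $0$ and $w_++w_-$.
- Put $p_1,p_2$ on $L$ and the rest on $K$. By Lemma 4, the local contribution takes the values $w_+$ and $w_-$.

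If neither contribution jumped, we would have $2w_+=0$. So at least one of them jumps.

### 4.3. No other curve interferes

In each of the three constructions, let $K\cup L$ and the points vary. The pairs $(K\cup L,p)$ form an irreducible variety of dimension $2n-1$. By the local analysis, its image is dense in a hypersurface $H$. The variety has smooth real points, so our real configuration $p$ can be chosen general in $H$.

The hypersurface $H$ is invariant under $\Gamma$ and under permutations of $p_3,\dots,p_n$. Since $\Gamma$ is transitive on pairs of distinct points, the equation of $H$ involves one of $p_3,\dots,p_n$, and hence all of them. So for $i\ge3$, the slice of $H$ obtained by moving only $p_i$ is a smooth curve germ. This germ is the germ of $K$.

Let $(C',p)$ be non-regular. Lemma 1 excludes case (ii) of Lemma 2, and case (i) gives $C'\supset K$. If $p_1,p_2\in L$, it follows that $C'=K\cup L$. If all the points lie on $K$, the same follows from Lemma 4(a).

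All other curves through $p$ are therefore regular, and the local jumps are jumps of $W$. ∎

## 5. A criterion for non-invariance

The mechanism in this section is a fold of $\pi$. It comes from [IKS, §3] and [Sh, §5]. We show that it works for every family of singular curves.

Let $C$ be general in a component of $V$, with normalization $f:X\to\mathbb P^2$. Nearby members of $V$ have a simultaneous normalization, along which the singular points and their branches move holomorphically. Let $\mathcal N$ be the quotient of $f^*T_{\mathbb P^2}$ by the line bundle of tangents to the branches.

A tangent vector to $V$ defines a section $h$ of $\mathcal N$. On a branch $(x(t),y(t))$ tangent to the $x$-axis,
$$h=\dot y-\frac{y'}{x'}\,\dot x. \tag{2}$$
Over smooth points of $C$, the section $h$ is the corresponding form $G$ times a unit. So $T=T_CV$ is an $n$-dimensional subspace of $H^0(X,\mathcal N)$.

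Since $V$ is $\Gamma$-invariant, $T$ has no base points and $n\ge5$. The vector fields $\partial_y,x\partial_y,y\partial_y$ give sections with ratio $1:x:y$. So $T$ maps $X$ birationally onto its image in $\mathbb P^{n-1}$. By the general position theorem [ACGH, Chapter III, §1], a general $h\in T$ has simple zeros, and any $n-1$ of them impose independent conditions on $T$.

**Lemma 5.** *Let $V_1$ be a component of $V^\circ$. As $(C,C')$ varies in $V_1\times V_1$, the monodromy group of the $d^2$ points of $C\cap C'$ is the full symmetric group.*

*Proof.* Following the method of [Ha], we show that the group is 2-transitive and contains a transposition.

The variety of triples $(C,z_1,z_2)$ with $z_1\ne z_2$ on $C$ is irreducible. The group $\Gamma$ is transitive on pairs $(z_1,z_2)$, with connected stabilizer. So the curves of $V_1$ through two given points form an irreducible variety. Hence the variety of $(C,C',z_1,z_2)$ with $z_1,z_2\in C\cap C'$ is irreducible. This is 2-transitivity.

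Choose $C,C'$ with a common smooth non-inflectional point $z$ and a common tangent $\ell$ there. The stabilizer of $(z,\ell)$ is transitive on $\mathbb P^2\setminus\ell$ and on $\ell\setminus\{z\}$, and it rescales curvature at $z$. Apply a general element of it to $C'$. By Kleiman's theorem on the transversality of general translates [Kl], the two curves become simply tangent at $z$ and transverse elsewhere. This gives a transposition. ∎

**Proposition 6.** *Suppose that, for a general real $C\in V$, some real $h\in T$ has $r$ real points and $s$ non-real conjugate pairs among its simple zeros. Then $V$ has no invariant on $\mathcal P_{r,s}$.*

*Proof.* Perturb $h$ to be general, and let $p$ be these $n$ zeros. They are smooth points of $C$. Near $(C,p)$, the Jacobian of $\pi$ is a unit times $J=\det(h_k(p_i))$, where $h_1,\dots,h_n$ is a basis of $T$.

As a function of any one $p_i$, $J$ is a nonzero multiple of $h$, so it has a simple zero. Thus $J=0$ is a smooth hypersurface near $(C,p)$, on which $C$ and any $n-1$ of the points serve as coordinates. Let $Z$ be its irreducible component through $(C,p)$, lying over a component $V_1$ of $V^\circ$. Real points are Zariski dense in $Z$, so we may take $(C,p)$ real and general in $Z$.

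*Step 1: $\pi|_Z$ is generically finite.* Suppose not. Then the triples $(C,C',p)$ with $C\neq C'$ and $(C,p),(C',p)\in Z$ form a set of dimension at least $2n$. Since $p\subset C\cap C'$, this set dominates $V_1\times V_1$.

So for general $(C,C')$, some $n$ points of $C\cap C'$ are zeros of a nonzero element of $T$, while any $n-1$ of them impose independent conditions. By Lemma 5, the same holds for every $n$ points of $C\cap C'$. Hence one nonzero $G\in T$ vanishes at all $d^2$ points. But $G$ also vanishes at a singular point of $C$, contradicting Bézout's theorem.

Therefore $\pi(Z)$ is dense in a hypersurface $H$, and $\pi|_Z$ is an immersion at $(C,p)$. Since $J$ vanishes simply, $\pi$ is a fold there, with real normal form $(x_1^2,x_2,\dots,x_{2n})$. The local contribution to $W$ jumps by $2w(C)\ne0$.

*Step 2: all other curves through $p$ are regular.* The hyperplane $T_pH$ is the image of $d\pi$. It is defined by a linear relation among the displacements of the $p_i$ normal to $C$, and all coefficients of this relation are nonzero. Hence $T_pH$ meets the $i$-th factor $T_{p_i}\mathbb P^2$ exactly in $T_{p_i}C$.

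Suppose that, for general $(C,p)\in Z$, some $(C',p)$ with $C'\ne C$ is non-regular. In both cases of Lemma 2, $C'_{\rm red}$ is tangent to $C$ at two or more of the $p_i$. Two such points are general on $C$, so together with their tangents they form two flags in general position.

Since $C\cap C'$ is finite, the pairs $(C,C')$ so obtained form a set of dimension at least $2n-1$ in $V\times\overline V$.

On the other hand, fix any $C$ and $C'$. The set of $g\in\Gamma$ for which $C$ and $gC'_{\rm red}$ have two such tangencies has dimension at most 6. Indeed, one chooses two points on each curve, and the stabilizer of two general flags has dimension 2. This is codimension at least 2 in $\Gamma$. Since $\overline V$ is $\Gamma$-invariant, such pairs have codimension at least 2 in $V\times\overline V$, a contradiction. ∎

## 6. Proof of Theorem B(2) and B(3)

Replace the given real curve by a general real curve $C$ nearby in $V$. This preserves the hypotheses. We verify the condition of Proposition 6.

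### 6.1. Conditions at a singular point

Define the *cost* of an effective divisor $E$ on $X$ as the codimension in $T$ of the sections vanishing on $E$. Adding a point to $E$ raises the cost by at most one.

Let $z$ be a singular point of $C$. Regard its branches $a,b,\dots$ as points of $X$, with multiplicities $m_a,m_b,\dots$. Let $\dot z$ be the velocity of $z$; translations realize every value of $\dot z$. Formula (2) gives the following facts.

**(F1)** The value $h(a)$ is $\dot z$ modulo the tangent of $a$. So $a+b$ costs 1 if the two tangents agree. If they differ, translations give arbitrary values to $h(a)$ and $h(b)$.

**(F2)** The divisor $\sum m_aa$ costs at most 2. Indeed, $\dot z=0$ implies $\dot x,\dot y=O(t^{m_a})$.

**(F3)** For a line $\ell$ through $z$, the divisor $\sum m_aa+\sum_{a\text{ tangent to }\ell}a$ costs at most 3. Indeed, if the common tangent of those branches is also stationary, then $\dot y=O(t^{m_a+1})$ on each of them, while $y'/x'=O(t)$.

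**(F4)** If $m_a=2$ and $a$ is not an ordinary cusp, then $2a$ costs 1. Indeed, the deformed branch is $x=x_0+t^2$, $y=y_0+ct^2+O(t^4)$, with $c=0$ initially. So $h=\dot y_0+O(t^2)$.

**(F5)** If $a,b$ are smooth with intersection number at least 3, then $2a+2b$ costs at most 2. Indeed, the deformed graphs differ by $O((x-x_0)^3)$, so the expressions for $h$ on the two branches differ by $O(x^2)$.

By (F1), (F2) and (F4), every singular point $z$ other than a node or cusp carries a divisor $E_z$ of degree 3 and cost at most 2.

### 6.2. Mixed configurations

By part 1, we may assume that $C$ is not a rational nodal-cuspidal curve. Then $\deg\mathcal N\ge n$. Otherwise $X$ would be rational and $T$ would be the complete system of degree $n-1$, in which every divisor of degree 3 costs 3.

Choose a real $h\in T$ with a double zero at a general real point, and with zeros at $r-1$ general real points and $s-1$ general conjugate pairs. These are $n-1$ conditions. They define a general tangent hyperplane to the image of $X$ in $\mathbb P^{n-1}$. By biduality, $h$ has exactly one double zero and its other zeros are simple.

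Since $\deg\mathcal N\ge n$, there is a further zero. If it is real, perturb $h$ so that the double zero becomes a conjugate pair. If it is not real, it supplies another pair, and we perturb the double zero into two real zeros. In both cases we obtain at least $r$ real zeros and at least $s$ pairs. Proposition 6 proves part 2. ∎

### 6.3. No real points

Now $n=2s\geq6$, and we need a real section with at least $n$ non-real zeros. In the terminology of Kummer and Sinn [KS], we must show that $T$ is not vastly real.

It suffices to find $j\le3$ and a conjugation-invariant divisor $E$ with two properties:

- $E$ costs at most $2j-1$;
- every nonzero real $h$ vanishing on $E$ has arbitrarily small real perturbations in $T$ with at least $2j$ non-real zeros near $E$, counted with multiplicity.

Indeed, $E$ together with $s-j$ further conjugate pairs costs at most $n-1$, so some nonzero real $h$ vanishes on all of them. A perturbation of $h$ has at least $n$ non-real zeros, and a further general perturbation makes them simple.

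Let $z$ be the singular point in the hypothesis. In the table, $z$ is real except in the first row, and in the last six rows all branches at $z$ are real. The costs follow from (F1)–(F5).

| Situation at $z$ | $E$ | cost $\le$ | $j$ |
|---|---|---|---|
| $z$ is not real | $E_z+\overline{E_z}$ | 4 | 3 |
| non-real branches $a,\bar a$ with the same tangent | $a+\bar a$ | 1 | 1 |
| non-real branches of total multiplicity $\ge4$ | $\sum_{a\text{ non-real}}m_aa$ | 2 | 2 |
| a non-real branch $a$ and a real branch $b$ | $a+\bar a+2b$ | 3 | 2 |
| $a$ is singular and not a cusp | $4a$ | 3 | 2 |
| $a$ is a cusp, $b$ has a different tangent | $2a+2b$ | 3 | 2 |
| $a$ is a cusp, $b$ has the same tangent | $3a+2b$ | 3 | 2 |
| $a,b$ are smooth with intersection number $\ge3$ | $3a+2b$ | 3 | 2 |
| $a,b,c$ are smooth, only $a,b$ are tangent | $3a+2b+2c$ | 5 | 3 |
| $a,b,c$ are smooth and all tangent | $3a+3b+2c$ | 5 | 3 |

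The rows cover every singular point except those excluded in Theorem B(3).

It remains to check the second property. Non-real zeros stay non-real under small perturbations. Suppose $h$ has a zero of order $k$ at a real point $a$, and let $g\in T$ be real with $g(a)\ne0$. For small $\varepsilon>0$, the section $h+\varepsilon g$ has near $a$:

- at least two non-real zeros for a suitable sign of $g(a)$, if $k\ge2$;
- at least two for either sign, if $k\ge3$;
- at least four for a suitable sign, if $k\ge4$.

In each row, signs must be prescribed at no more than two branches. When there are two, their tangents differ. By (F1), a real translation gives a section $g$ with the required signs that vanishes at no branch of $z$. Proposition 6 now proves part 3. ∎
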